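\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Realization Problems in the Shape Theory of Compact Hausdorff Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
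We solve, in the negative, the two basic realization problems of shape theory for compact Hausdorff spaces. For objects, we construct commutative inverse systems of $\aleph_1$ spaces of finite homotopy type which are not the shape of any compact Hausdorff space, nor a retract of such a shape. The spaces can be taken aspherical, or as highly connected as one wishes. For morphisms, we construct two continua of dimension $2$ and weight $\aleph_1$ which have the same strong shape but cannot be joined by a chain of shape equivalences of compact Hausdorff spaces. Thus the theorem of Calder and Hastings, that the strong shape category of metric compacta is a localization, fails at the first uncountable weight. All the results are theorems of ZFC.
\end{abstract}

\tableofcontents

\section{Introduction}

Shape theory was founded by Borsuk \cite{Bor} for compact metric spaces, and was extended to compact Hausdorff spaces by Marde\v{s}i\'c and Segal (see \cite{MS}). It studies a compact space by replacing it with a pro-object made of finite complexes. One would like to know how much of the resulting pro-category comes from compact spaces and continuous maps. For metric compacta the answer is classical: all of it does. We show that for compact Hausdorff spaces this fails, both for objects and for morphisms. We first fix some terminology; more details are given in Section~\ref{s:prelim}.

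Let $\cH$ be the homotopy category of spaces having the homotopy type of a CW complex. Every compact Hausdorff space $X$ is the limit of an inverse system of compact polyhedra. We use the following terms:
\begin{enumerate}
\item The \emph{shape} $\Sh(X)$ is this system, considered as an object of $\Pro(\cH)$.
\item The \emph{strong shape} of $X$ is the same system, considered in the homotopy category of pro-spaces \cite{EH,Mar}.
\item A \emph{(strong) shape equivalence} is a continuous map that induces an isomorphism of (strong) shapes.
\item A \emph{continuum} is a non-empty connected compact Hausdorff space.
\item A space has \emph{finite homotopy type} if it is homotopy equivalent to a finite CW complex.
\end{enumerate}

For metric compacta there are two realization theorems.
\begin{enumerate}
\item[(R1)] Every inverse sequence in $\cH$ of spaces of finite homotopy type is the shape of a metric compactum. To see this, choose compact polyhedra and maps representing the sequence, and pass to the limit.
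\item[(R2)] The strong shape category of metric compacta is the localization of the category of metric compacta at the strong shape equivalences. This is the theorem of Calder and Hastings \cite{CH}; see also Cathey \cite{Cat}.
\end{enumerate}
Together they say that metric compacta model countable pro-objects of finite homotopy types. The strong shape of an arbitrary compact Hausdorff space is still a pro-object of finite homotopy types (for the $\infty$-categorical formulation see \cite[Section 7.1.6]{Lur} and \cite{Leh}). The realization problems ask whether (R1) and (R2) remain true when countability and metrizability are dropped. We know of no earlier answer to either of them.

An uncountable diagram in $\cH$ raises questions of coherence that have nothing to do with compactness. So the first problem should be posed for \emph{commutative} systems, that is, for actual diagrams of spaces. Let $\Lambda$ denote the directed set of finite subsets of $\omega_1$. The following theorem is proved in Section~\ref{s:objects}.

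\begin{thm}\label{t:objects}
\leavevmode
\begin{enumerate}
\item There is an inverse system of groups $G=(G_S)_{S\in\Lambda}$, with split surjective bonding maps, in which every classifying space $BG_S$ has finite homotopy type, such that:
\begin{enumerate}
\item $BG$ is not a retract in $\Pro(\cH)$ of the shape of a compact Hausdorff space;
\item $G$ is not a retract of the fundamental pro-group of a pointed continuum.
\end{enumerate}
\item For every $r$ there is a commutative inverse system $(Z_S)_{S\in\Lambda}$ of $r$-connected spaces of finite homotopy type which is not a retract in $\Pro(\cH)$ of the shape of a compact Hausdorff space.
\end{enumerate}
\end{thm}

Each of these pro-objects can be represented by a commutative system, and also by a homotopy commutative system of compact polyhedra. By the theorem, neither can be represented by a commutative system of compact polyhedra.

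We turn to the second problem. Call a morphism $\Sh(X)\to\Sh(Y)$ \emph{geometric} if it is a composition of morphisms induced by continuous maps and of inverses of morphisms induced by shape equivalences, where all the spaces involved are compact Hausdorff. No bound is put on the weight or on the dimension of the intermediate spaces. In Section~\ref{s:morphisms} we prove:

\begin{thm}\label{t:morphisms}
There are continua $X^0$ and $X^1$, of dimension $2$ and weight $\aleph_1$, which have the same strong shape, such that no isomorphism between $\Sh(X^0)$ and $\Sh(X^1)$ is geometric.
\end{thm}

\begin{cor}\label{c:localization}
Let $\mathrm{CH}$ be the category of compact Hausdorff spaces and let $\cW$ be the class of strong shape equivalences. The natural functor from $\mathrm{CH}[\cW^{-1}]$ to the strong shape category is not full, and it sends two non-isomorphic objects to isomorphic ones.
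\end{cor}

By (R1) and (R2), the cardinal $\aleph_1$ is the smallest possible in both theorems.

Both theorems come from one obstruction, which we now sketch. Let $Q\to P$ be a map of compact polyhedra, and let $g_\alpha:X\to Q$, for $\alpha<\omega_1$, be maps that all become homotopic in $P$. After choosing the homotopies, every pair $(g_\alpha,g_\beta)$ gives a map from $X$ to the homotopy pullback $Q\times^h_PQ$, which need not have finite homotopy type. If $X$ is compact, each single homotopy can be taken of bounded length, and uncountably many of them have the same bound. So there is an uncountable set of indices for which all the maps given by \emph{pairs} land in one compact subset of $Q\times^h_PQ$. In an abstract inverse system, on the other hand, the behavior of each pair can be prescribed separately. We prescribe it by a function on pairs that is unbounded on every uncountable set.

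The ingredients of this argument are well known. The function on pairs is a standard device of set theory, of the kind introduced by Sierpi\'nski. Our main homotopy pullback is the classifying space of the Stallings--Bieri subgroup of a product of two free groups, which is finitely generated but not finitely presented \cite{Sta,Bie}. We exhaust it by slices of a height function, as Bestvina and Brady do \cite{BB}.

The earlier result closest to Theorem~\ref{t:morphisms} is Ferry's example \cite{Fer} of shape equivalent metric compacta that cannot be joined by a chain of cell-like maps. Theorem~\ref{t:morphisms} excludes chains of arbitrary shape equivalences, which by (R2) cannot be done for metric compacta. Our results should also be compared with those of Barnea, Harpaz and Horel \cite{BHH}, who show that, in the presence of a suitable class of fibrations, passing to pro-objects commutes with inverting weak equivalences. Theorem~\ref{t:objects} shows that the corresponding statement is false for compact polyhedra and homotopy equivalences.

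\begin{rem}
We do not know whether the functor in Corollary~\ref{c:localization} is faithful.
\end{rem}

\section{Preliminaries on shape theory}\label{s:prelim}

We collect here the facts about shapes that will be used, together with three simple lemmas. General references are \cite{MS} for shape, and \cite{EH} and \cite{Mar} for strong shape.

We write $[X,K]$ for the set of free homotopy classes of maps. For an object $Z=(Z_i)$ of $\Pro(\cH)$ and $K\in\cH$ we put
$$[Z,K]:=\colim_i\,[Z_i,K].$$
A morphism $\phi:Z\to Z'$ in $\Pro(\cH)$ is the same as a natural transformation $\phi^*:[Z',-]\to[Z,-]$ of functors on $\cH$. By naturality, $\phi^*$ preserves the classes of constant maps.

\begin{prop}[{\cite[Chapter I, \S\S5--6]{MS}}]\label{p:continuity}
Let $X$ be the limit of an inverse system $(X_i)$ of compact Hausdorff spaces. Then for every $K\in\cH$ the natural map $\colim_i[X_i,K]\to[X,K]$ is a bijection.
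\end{prop}

In particular $[\Sh(X),K]=[X,K]$. A \emph{shape morphism} $\phi:X\to Y$ is therefore a natural transformation $\phi^*:[Y,-]\to[X,-]$. Taking Eilenberg--Mac Lane spaces for $K$, we see that it acts on \v{C}ech cohomology. A pro-object $Z$ is a retract of $\Sh(X)$ exactly when there are natural transformations
\begin{equation}\label{e:retract}
[Z,-]\xrightarrow{\ a\ }[X,-]\xrightarrow{\ b\ }[Z,-],\qquad b\circ a=\mathrm{id}.
\end{equation}
A pointed continuum is the limit of a system $(X_i)$ of pointed connected compact polyhedra, and its \emph{fundamental pro-group} is $(\pi_1X_i)$.

About strong shape we need only two facts. It can be computed from any inverse system of compact ANRs (for instance, finite CW complexes) with limit $X$. And a map of commutative systems which is a levelwise homotopy equivalence is invertible in the homotopy category of pro-spaces.

\begin{lem}\label{l:aspherical}
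Let $(X_i)$ and $(Y_i)$ be commutative inverse systems of pointed, connected, aspherical finite CW complexes, indexed by the same directed set. Every levelwise isomorphism of the systems $(\pi_1X_i)$ and $(\pi_1Y_i)$ is induced by a strong shape isomorphism between $\lim X_i$ and $\lim Y_i$.
\end{lem}

\begin{proof}
Let $K$ be a pointed connected aspherical CW complex, with fundamental groupoid $\Pi(K)$. There are homotopy equivalences
$$K\longleftarrow|\mathrm{Sing}\,K|\longrightarrow B\Pi(K)\longleftarrow B\pi_1(K),$$
which are natural with respect to pointed maps. Apply them to both systems.
\end{proof}

\begin{lem}\label{l:components}
A geometric morphism between continua is a composition of continuous maps and of inverses of shape equivalences in which all the spaces are continua.
\end{lem}

\begin{proof}
Let $w:Y'\to Y$ be a shape equivalence of compact Hausdorff spaces. If $C\subseteq Y$ is clopen, then $[C,K]$ is the fiber of the map
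$$[Y,K\sqcup\mathrm{pt}]\longrightarrow[Y,\mathrm{pt}\sqcup\mathrm{pt}]$$
over the characteristic function of $C$. Hence $w^{-1}(C)\to C$ is a shape equivalence. A component $D$ of $Y$ is the intersection of its clopen neighborhoods, so by Proposition~\ref{p:continuity} the map $w^{-1}(D)\to D$ is a shape equivalence too. In particular $w^{-1}(D)$ is non-empty and connected. As it is an intersection of clopen sets, it is a component of $Y'$.

Now take a zigzag representing the given morphism. Starting from its source, choose a component in each space of the zigzag. Along a forward arrow take the component containing the image, and along a backward arrow take the preimage. The last component is the whole target. The restricted zigzag represents the same morphism.
\end{proof}

\begin{define}\label{d:c}
For every $\beta<\omega_1$ fix an injection $c(-,\beta)$ from the countable set $\{\alpha:\alpha<\beta\}$ to the positive integers. This defines $c(\alpha,\beta)$ for all $\alpha<\beta<\omega_1$.
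\end{define}

\begin{lem}\label{l:unbounded}
For every uncountable $A\subseteq\omega_1$ and every $n\in\NN$ there are $\alpha<\beta$ in $A$ with $c(\alpha,\beta)>n$.
\end{lem}

\begin{proof}
Choose $\beta\in A$ with infinitely many predecessors in $A$. The function $c(-,\beta)$ is injective on them.
\end{proof}

\section{Bounded families of maps}\label{s:families}

Here we set up the obstruction for the map from the figure eight to the circle. It will be used in Sections~\ref{ss:groups} and~\ref{s:morphisms}.

\subsection{Tori in an infinite cyclic cover}\label{ss:cover}

Let $Q$ be the wedge of two circles $t$ and $x$, with wedge point $*$. Let $F=\pi_1(Q,*)$ be the free group on $t$ and $x$. We identify the circle $t$ with $\RR/\ZZ$, so that $*=0$, and we let $q:Q\to\RR/\ZZ$ be the retraction that collapses the circle $x$.

\begin{define}
Put
$$T:=\{(a,b,s)\in Q\times Q\times\RR\ :\ q(b)-q(a)=s \bmod 1\},$$
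with base point $o=(*,*,0)$. For a positive integer $L$, let $T_L\subseteq T$ be the subspace on which $|s|\leq L$.
\end{define}

The projection $T\to Q\times Q$ is an infinite cyclic covering, whose deck group is generated by $D(a,b,s)=(a,b,s+1)$. The coordinate $s$ is affine on every square of $T$, so $T_L$ is a compact polyhedron. It is connected. Indeed, $T_0$ is a wedge of a circle and a torus, and any point of $T_L$ can be joined to $T_0$ by moving $b$ so that $|s|$ does not increase.

Write $\TT^2=S^1\times S^1$. For $n\in\ZZ$, the product of the loops $x$ and $t^nxt^{-n}$ is a pointed map $\TT^2\to Q\times Q$. Both loops have degree zero under $q$, so this map has a pointed lift
$$\mu_n:\TT^2\to T.$$

\begin{lem}\label{l:torus}
If $D^k\mu_n$ is homotopic in $T$ to a map with image in $T_L$, then $|n+k|\leq L$.
\end{lem}

\begin{proof}
Let $x^\circ$ be the circle $x$ with $*$ removed, and put
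$$U:=x^\circ\times x^\circ\times\{n+k\}.$$
This is an open subset of $T$ homeomorphic to $\RR^2$. Collapsing its complement gives a map $\kappa:T\to S^2$. While the second loop runs through its letter $x$, the coordinate $s$ of $D^k\mu_n$ equals $n+k$. So the preimage of $U$ under $D^k\mu_n$ is an open rectangle, which is mapped homeomorphically onto $U$. Hence $\kappa D^k\mu_n$ has degree $\pm1$. But if $|n+k|>L$, then $\kappa$ is constant on $T_L$.
\end{proof}

We will apply this in the following form.

\begin{lem}\label{l:commuting}
For every $\gamma\in F\times F$ there is an integer $k$, equal to $0$ if $\gamma=1$, with the following property. If two commuting elements of $\pi_1(T_L,o)$ have images
$$\gamma\,(x,1)\,\gamma^{-1}\quad\text{and}\quad\gamma\,(1,t^nxt^{-n})\,\gamma^{-1}$$
in $F\times F$, then $|n+k|\leq L$.
\end{lem}

\begin{proof}
Define $k$ by requiring that the lift of $\gamma$ starting at $o$ ends at $D^ko$. The two commuting elements determine a pointed map $\nu:\TT^2\to T_L$. Since $Q\times Q$ is aspherical, there is a homotopy from the projection of $\nu$ to the projection of $\mu_n$ along which the base point traces $\gamma$. Lift this homotopy to $T$, starting from $\nu$. The lift ends at $D^k\mu_n$, so Lemma~\ref{l:torus} applies.
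\end{proof}

\subsection{Families}

\begin{define}\label{d:family}
Let $X$ be a compact Hausdorff space and let $A\subseteq\omega_1$ be uncountable. A \emph{family} on $X$, indexed by $A$, consists of continuous maps
$$p:X\to\RR/\ZZ,\qquad g_\alpha:X\to Q,\qquad u_\alpha:X\to\RR\qquad(\alpha\in A)$$
such that $qg_\alpha=p+u_\alpha\bmod 1$. Its \emph{pair maps} are
$$g_{\alpha\beta}:=(g_\alpha,\,g_\beta,\,u_\beta-u_\alpha):X\to T\qquad(\alpha,\beta\in A).$$
\end{define}

\begin{lem}\label{l:family}
Let $X$ be a compact Hausdorff space and let $A\subseteq\omega_1$ be uncountable.
\begin{enumerate}
\item Suppose that $g_\alpha:X\to Q$, for $\alpha\in A$, are maps such that the $qg_\alpha$ are pairwise homotopic. Then they can be completed to a family.
\item For every family indexed by $A$, there are an uncountable $A'\subseteq A$ and an $L$ such that $g_{\alpha\beta}(X)\subseteq T_L$ for all $\alpha,\beta\in A'$.
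\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p$ be one of the maps $qg_\alpha$. Every difference $qg_\alpha-p$ is null homotopic, so it lifts to a map $u_\alpha:X\to\RR$.

(2) Every $u_\alpha$ is bounded, because $X$ is compact. So there is an $L$ such that $|u_\alpha|\leq L/2$ for uncountably many $\alpha$.
\end{proof}

\section{Inverse systems that are not shapes}\label{s:objects}

This section contains the proof of Theorem~\ref{t:objects}. Part (1) follows from Lemma~\ref{l:typeF} and Proposition~\ref{p:groups}, and part (2) is Proposition~\ref{p:connected}.

\subsection{A system of groups}\label{ss:groups}

\begin{define}
For $S\in\Lambda$, let $G_S$ be the group with generators $t$ and $x_\alpha$ ($\alpha\in S$), and relations
$$[x_\alpha,x_\beta]=1,\qquad[x_\alpha,\,t^{c(\alpha,\beta)}x_\beta t^{-c(\alpha,\beta)}]=1\qquad(\alpha<\beta\text{ in }S).$$
For $S'\subseteq S$, the bonding map $G_S\to G_{S'}$ sends $x_\alpha$ to $1$ if $\alpha\notin S'$, and fixes the other generators.
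\end{define}

A relation that involves a generator sent to $1$ becomes trivial, so the bonding maps are well defined. They are split by the inclusions of the generating sets. Note that $G_\emptyset=\ZZ$ and $G_{\{\alpha\}}=F$. For $\alpha\in S$ we write $\rho_\alpha:G_S\to G_{\{\alpha\}}=F$ for the bonding map.

\begin{lem}\label{l:typeF}
For every $S\in\Lambda$ the space $BG_S$ has finite homotopy type.
\end{lem}

\begin{proof}
Choose a positive integer $N$ larger than all $c(\alpha,\beta)$ with $\alpha<\beta$ in $S$. For a finite interval $J\subseteq\ZZ$, let $\Gamma_J$ be the right-angled Artin group with generators $x_{\alpha,i}$, where $\alpha\in S$ and $i\in J$, and relations
$$[x_{\alpha,i},x_{\beta,j}]=1\qquad\text{if }\alpha<\beta\text{ and }j-i\in\{0,c(\alpha,\beta)\}.$$
The groups $\Gamma_{[0,N-1]}$ and $\Gamma_{[1,N]}$ are retracts of $\Gamma_{[0,N]}$, and the shift $i\mapsto i+1$ is an isomorphism between them. Form the HNN extension with $tx_{\alpha,i}t^{-1}=x_{\alpha,i+1}$. Substituting $x_{\alpha,i}=t^ix_\alpha t^{-i}$ shows that it is $G_S$.

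A finitely generated right-angled Artin group has a finite aspherical complex, its Salvetti complex \cite{Cha}. The graph of spaces corresponding to our HNN extension is therefore a finite complex, and it is aspherical by \cite[Theorem 1B.11]{Hat}.
\end{proof}

\begin{prop}\label{p:groups}
The system $BG$ is not a retract of the shape of a compact Hausdorff space, and $G$ is not a retract of the fundamental pro-group of a pointed continuum.
\end{prop}

\begin{proof}
For connected $K\in\cH$ put
$$\Rep(K):=\colim_{S\in\Lambda}\ \Hom(G_S,\pi_1K)/\text{conjugation}.$$
Suppose that one of the two assertions fails, and let $X$ be a space witnessing this. We claim that in both cases there are maps
\begin{align*}
a&:\Rep(K)\to[X,K],&&\text{natural in connected aspherical }K,\\
b&:[X,K]\to\Rep(K),&&\text{natural in connected }K,
\end{align*}
with $b\circ a=\mathrm{id}$ for aspherical $K$. Recall that for a connected CW complex $Y$ there is a natural map
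$$[Y,K]\to\Hom(\pi_1Y,\pi_1K)/\text{conjugation},$$
which is a bijection when $K$ is aspherical. In the first case, apply this to $Y=BG_S$ and use (\ref{e:retract}). In the second case, apply it to connected polyhedra $X_i$ with limit $X$, and use Proposition~\ref{p:continuity} and the retraction of pro-groups. This proves the claim.

Each $\rho_\alpha$ defines an element of $\Rep(Q)$. Its image in $\Rep(\RR/\ZZ)$ is the projection to $G_\emptyset$, which does not depend on $\alpha$. Choose $g_\alpha:X\to Q$ representing $a(\rho_\alpha)$. By naturality, the maps $qg_\alpha$ are pairwise homotopic. By Lemma~\ref{l:family} we can complete the $g_\alpha$ to a family, and find an uncountable set $A'$ and an $L$ such that all pair maps with indices in $A'$ land in $T_L$. By Lemma~\ref{l:unbounded} there are $\alpha<\beta$ in $A'$ with
$$c(\alpha,\beta)>2L.$$

Consider $g_{\alpha\beta}$ as a map to $T_L$, and represent $b[g_{\alpha\beta}]\in\Rep(T_L)$ by a homomorphism
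$$\psi:G_S\to\pi_1(T_L,o),$$
where $\alpha,\beta\in S$. The two projections $T_L\to Q$ send $b[g_{\alpha\beta}]$ to $ba(\rho_\alpha)=\rho_\alpha$ and to $ba(\rho_\beta)=\rho_\beta$. So, after enlarging $S$, the composition of $\psi$ with $\pi_1(T_L,o)\to F\times F$ is
$$\gamma\,(\rho_\alpha,\rho_\beta)\,\gamma^{-1}$$
for some $\gamma\in F\times F$. Let $k$ be the integer that Lemma~\ref{l:commuting} assigns to $\gamma$.

The homomorphism $(\rho_\alpha,\rho_\beta)$ sends $x_\alpha$ to $(x,1)$, and $t^nx_\beta t^{-n}$ to $(1,t^nxt^{-n})$. These two elements of $G_S$ commute for $n=0$ and for $n=c(\alpha,\beta)$, and hence so do their images under $\psi$. Lemma~\ref{l:commuting} now gives
$$|k|\leq L\qquad\text{and}\qquad|c(\alpha,\beta)+k|\leq L.$$
Thus $c(\alpha,\beta)\leq2L$, a contradiction.
\end{proof}

\subsection{Highly connected systems}\label{ss:connected}

We now show that the obstruction is not confined to the fundamental group. Fix an odd integer $m\geq3$ with $m>r$. Let $P=S^m$ be the round unit sphere, let $Q'=S^m\vee S^{m+1}$, and let $q':Q'\to P$ be the retraction that collapses $S^{m+1}$. We replace $q'$ by the usual fibration:
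$$E:=\{(y,\gamma)\in Q'\times P^{[0,1]}:\gamma(0)=q'(y)\},\qquad \pi:E\to P,\quad \pi(y,\gamma)=\gamma(1).$$
Constant paths embed $Q'$ in $E$ as a strong deformation retract, and the inclusion $P\subseteq Q'\subseteq E$ is a section of $\pi$. The role of $T$ will be played by the homotopy pullback
$$M:=E\times_PE.$$
It has the homotopy type of a CW complex \cite{Mil}.

\begin{lem}\label{l:M}
\leavevmode
\begin{enumerate}
\item $M$ is $(m-1)$-connected and its homotopy groups are finitely generated.
\item $H^j(M;\QQ)\neq0$ for arbitrarily large $j$.
\item Let $W\in\cH$ be $(m-1)$-connected. If two maps $W\to M$ have homotopic projections to $Q'\times Q'$, then they induce the same map on rational cohomology.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\pi$ has a section, the homotopy groups of its fiber are the kernels of the maps $\pi_jQ'\to\pi_jP$. They vanish for $j\leq m$, and they are finitely generated by Serre's theorem. Now use the fibration $M\to E$, which has the same fiber.

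(2) Consider the rational Serre spectral sequence of the fibration $M\to Q'\times Q'$, whose fiber is $\Omega S^m$. Since $m$ is odd, $H^*(\Omega S^m;\QQ)=\QQ[u]$ with $u$ of degree $m-1$. For $i=1,2$, let $\sigma_i$ and $\xi_i$ be the generators of degrees $m$ and $m+1$ coming from the $i$-th factor $Q'$. The class $u$ transgresses to $\pm(\sigma_2-\sigma_1)$, so
$$d_m(hu^j)=\pm j\,(\sigma_2-\sigma_1)\,h\,u^{j-1}\qquad\text{for homogeneous }h\in H^*(Q'\times Q';\QQ).$$
The algebra $H^*(Q'\times Q';\QQ)$ has dimension $9$. Multiplication by $\sigma_2-\sigma_1$ has square zero, and its image has the basis
$$\sigma_2-\sigma_1,\quad\sigma_1\sigma_2,\quad\xi_1\sigma_2,\quad\sigma_1\xi_2.$$
So its homology is one-dimensional, spanned by $\xi_1\xi_2$. Outside the bottom row, the page $E_{m+1}$ therefore has the basis $\xi_1\xi_2u^j$, $j\geq1$. These classes lie in the last non-zero column. Hence there are no further differentials, and they all survive.

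(3) Let $M'$ be the homotopy pullback of $Q'\to K(\ZZ,m)\leftarrow Q'$, where both maps are given by the fundamental class of $P$. The map $P\to K(\ZZ,m)$ induces a map $\theta:M\to M'$ over $Q'\times Q'$. On fibers it is $\Omega S^m\to K(\ZZ,m-1)$, which is a rational equivalence because $m$ is odd. So $\theta$ induces an isomorphism on rational cohomology.

Up to homotopy, $M'\to Q'\times Q'$ is the principal $K(\ZZ,m-1)$-fibration classified by $\sigma_2-\sigma_1$. The fibers of $[W,M']\to[W,Q'\times Q']$ are thus orbits of the group $H^{m-1}(W;\ZZ)$, which is zero. So the two given maps become homotopic after composing with $\theta$.
\end{proof}

We next construct the system. For $S\in\Lambda$, let $V_S$ be the space obtained by gluing copies $E_\alpha$ of $E$, for $\alpha\in S$, along their common subspace $P$. In particular $V_\emptyset=P$. The space $V_S$ deformation retracts to the wedge of $S^m$ and $|S|$ copies of $S^{m+1}$.

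Let $V$ be the union of two copies of $E$ along $P$. Map $V$ to $M$ by $y\mapsto(y,\pi y)$ on the first copy, and by $y\mapsto(\pi y,y)$ on the second. Both $V$ and $M$ are $(m-1)$-connected and have finitely generated homotopy groups. So for every $n$ we can attach to $V$ finitely many cells, of dimensions at least $m$, and obtain a space $W_n$ with an $n$-connected map
$$\zeta_n=(\zeta_n^1,\zeta_n^2):W_n\to M\subseteq E\times E$$
extending the given map on $V$.

\begin{define}
For $S\in\Lambda$, let $Z_S$ be the space obtained from $V_S$ by gluing, for every $\alpha<\beta$ in $S$, a copy of $W_{c(\alpha,\beta)}$ along $V=E_\alpha\cup_PE_\beta$. For $S'\subseteq S$, define $Z_S\to Z_{S'}$ as follows.
\begin{enumerate}
\item On $P$ it is the identity. On $E_\alpha$ it is the identity if $\alpha\in S'$, and it is $\pi:E_\alpha\to P$ otherwise.
\item On the copy of $W_n$ belonging to $\alpha<\beta$, where $n=c(\alpha,\beta)$, it is:
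\begin{enumerate}
\item the identity, if $\alpha,\beta\in S'$;
\item $\zeta_n^1:W_n\to E_\alpha$, if $\alpha\in S'$ and $\beta\notin S'$;
\item $\zeta_n^2:W_n\to E_\beta$, if $\alpha\notin S'$ and $\beta\in S'$;
\item $\pi\zeta^1_n=\pi\zeta^2_n:W_n\to P$, if $\alpha,\beta\notin S'$.
\end{enumerate}
\end{enumerate}
\end{define}

The formulas in (1) and (2) agree on $V$, by the definition of the map $V\to M$. Since $\pi\zeta^1_n=\pi\zeta^2_n$, they define a commutative inverse system $Z=(Z_S)_{S\in\Lambda}$. Every $Z_S$ is $(m-1)$-connected and has finite homotopy type. We have
$$Z_\emptyset=P,\qquad Z_{\{\alpha\}}=E,\qquad Z_{\{\alpha,\beta\}}=W_{c(\alpha,\beta)}.$$
The bonding maps are retractions onto subspaces. Hence restriction gives a natural map $[Z,K]\to[Z_S,K]$ for every $S$.

\begin{prop}\label{p:connected}
The system $Z$ is not a retract of the shape of a compact Hausdorff space.
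\end{prop}

\begin{proof}
Suppose that $X$, $a$ and $b$ are as in (\ref{e:retract}). Let $\rho\in[Z,P]$ be the projection to $Z_\emptyset$, and let $\rho_\alpha\in[Z,Q']$ be the projection to $Z_{\{\alpha\}}=E$ followed by $E\to Q'$. Then $q'\rho_\alpha=\rho$. Choose maps $p:X\to P$ and $g_\alpha:X\to Q'$ representing $a(\rho)$ and $a(\rho_\alpha)$. By naturality there is a homotopy $h_\alpha$ from $q'g_\alpha$ to $p$.

As $X$ is compact, there is a positive integer $L_\alpha$ such that the points $h_\alpha(z,i/L_\alpha)$ and $h_\alpha(z,(i+1)/L_\alpha)$ are at distance at most $1$, for all $z\in X$ and $0\leq i<L_\alpha$. Joining these points by shortest geodesics, we may assume that all the paths $h_\alpha(z,-)$ are $L_\alpha$-Lipschitz. Then $g_\alpha$ and $h_\alpha$ define a map $\hat g_\alpha:X\to E$ with $\pi\hat g_\alpha=p$.

Choose an uncountable set $A$ on which $L_\alpha$ has a constant value $L$. Let $E_L\subseteq E$ be the subspace on which the path is $L$-Lipschitz. It is compact by the Arzel\`a--Ascoli theorem. For $\alpha,\beta\in A$, the map
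$$\hat g_{\alpha\beta}:=(\hat g_\alpha,\hat g_\beta):X\to M$$
lands in the compact set $E_L\times_PE_L$. A homotopy equivalence from $M$ to a CW complex takes this set into a finite subcomplex, say of dimension $d$. By Lemma~\ref{l:M}(2) there are $j>d$ and a non-zero class $\xi\in H^j(M;\QQ)$. Viewing $\xi$ as a map $M\to K(\QQ,j)$, we see that $\xi\hat g_{\alpha\beta}$ is null homotopic for all $\alpha,\beta\in A$.

By Lemma~\ref{l:unbounded} there are $\alpha<\beta$ in $A$ with $n:=c(\alpha,\beta)>j$. Let $\psi:W_n\to M$ be the restriction of $b[\hat g_{\alpha\beta}]$ to $Z_{\{\alpha,\beta\}}$. By naturality $\psi^*\xi=0$. The two projections of $\psi$ to $Q'$ are the restrictions of $ba(\rho_\alpha)=\rho_\alpha$ and of $ba(\rho_\beta)=\rho_\beta$. These are also the two projections of $\zeta_n$. So Lemma~\ref{l:M}(3) gives $\zeta_n^*\xi=0$. This is impossible, since $\zeta_n$ is $n$-connected and $j<n$.
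\end{proof}

\section{Shape morphisms that are not geometric}\label{s:morphisms}

It remains to prove Theorem~\ref{t:morphisms}. We first find a property shared by all geometric morphisms. We then build the two continua, and show in Proposition~\ref{p:uncontrolled} that no isomorphism between their shapes has this property.

\subsection{Controlled morphisms}

\begin{define}\label{d:controlled}
A shape morphism $\phi:X\to Y$ between continua is \emph{controlled} if the following holds. Let $(p,g_\alpha,u_\alpha)$ be a family on $Y$ and $(p',g'_\alpha,u'_\alpha)$ a family on $X$, indexed by the same set $A$, such that
$$\phi^*[g_\alpha]=[g'_\alpha]\qquad\text{for all }\alpha\in A.$$
Then there are an uncountable $A'\subseteq A$ and an $L$ such that, for all $\alpha,\beta\in A'$, the pair maps $g_{\alpha\beta}$ and $g'_{\alpha\beta}$ land in $T_L$, and
$$\phi^*[g_{\alpha\beta}]=[g'_{\alpha\beta}]\qquad\text{in }[X,T_L].$$
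\end{define}

The conclusion stays true when $A'$ is made smaller or $L$ larger.

\begin{lem}\label{l:identity}
The identity of a continuum $X$ is controlled.
\end{lem}

\begin{proof}
Take two families on $X$ as in the definition, and for each $\alpha$ a homotopy $H_\alpha:X\times[0,1]\to Q$ from $g_\alpha$ to $g'_\alpha$. The homotopy $qH_\alpha-p$ lifts to a map
$$U_\alpha:X\times[0,1]\to\RR\qquad\text{with }U_\alpha(-,0)=u_\alpha.$$
The function $v_\alpha:=U_\alpha(-,1)-u'_\alpha$ is a lift of $p'-p$ to $\RR$. Since $X$ is connected, there are only countably many such lifts. Since $X$ is compact, every $U_\alpha$ is bounded. So there are an uncountable $A'\subseteq A$ and an $L$ such that the functions $v_\alpha$, $\alpha\in A'$, are all equal, and $|U_\alpha|\leq L/2$ for $\alpha\in A'$. For $\alpha,\beta\in A'$, the map
$$(H_\alpha,\,H_\beta,\,U_\beta-U_\alpha):X\times[0,1]\to T_L$$
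is then a homotopy from $g_{\alpha\beta}$ to $g'_{\alpha\beta}$.
\end{proof}

\begin{prop}\label{p:controlled}
Every geometric morphism between continua is controlled. The inverse of a controlled isomorphism is controlled.
\end{prop}

\begin{proof}
If $\phi$ is an isomorphism, Definition~\ref{d:controlled} says the same thing for $\phi$ and for $\phi^{-1}$. This gives the second assertion. By Lemma~\ref{l:components}, it remains to show that continuous maps are controlled, and that controlled morphisms are closed under composition.

Let $f:X\to Y$ be a continuous map of continua, and take families on $Y$ and on $X$ as in the definition. By Lemma~\ref{l:family}(2), after shrinking the index set we may assume that the pair maps on $Y$ land in one $T_L$. Composing the family on $Y$ with $f$ gives a family on $X$ whose pair maps are $g_{\alpha\beta}f$. Now apply Lemma~\ref{l:identity} to this family and the given family on $X$.

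Let $\phi:X\to Y$ and $\chi:Y\to Y'$ be controlled. Take a family with maps $g_\alpha$ on $Y'$, and a family on $X$, related by $\chi\phi$ as in the definition. Choose maps $Y\to Q$ representing the classes $\chi^*[g_\alpha]$. By naturality their compositions with $q$ are pairwise homotopic, so by Lemma~\ref{l:family}(1) they can be completed to a family on $Y$. Apply the definition to $\chi$, and then apply it to $\phi$ on the resulting uncountable set of indices. The larger of the two bounds works for $\chi\phi$.
\end{proof}

\subsection{Two continua with the same strong shape}

By an \emph{edge} we mean a two-element subset $e=\{\alpha<\beta\}$ of $\omega_1$, and we write $c(e)=c(\alpha,\beta)$. For $S\in\Lambda$, let $R_S$ be the wedge of the circles
$$t,\qquad x_\alpha\ \ (\alpha\in S),\qquad y_e\ \ (e\subseteq S\text{ an edge}).$$
For $S'\subseteq S$, let $\kappa_{S'}:R_S\to R_{S'}$ collapse the circles that do not lie in $R_{S'}$. For every edge $e=\{\alpha<\beta\}$, fix a loop $r_e$ in $R_e$ that spells the word
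$$r_e=[x_\alpha,\,t^{c(e)}x_\beta t^{-c(e)}],$$
and define two pointed loops $S^1\to R_e$ by
$$w^0_e:=y_e,\qquad w^1_e:=y_e\,r_e.$$

\begin{define}
Let $\epsilon\in\{0,1\}$ and $S\in\Lambda$. Let $X^\epsilon_S$ be obtained from $R_S$ by attaching, for every edge $e\subseteq S$, a copy of $\TT^2$ along $S^1\times\{1\}$ by means of the map $w^\epsilon_e$. Write $\tau^\epsilon_e:\TT^2\to X^\epsilon_S$ for the resulting map.

For $S'\subseteq S$, the bonding map $X^\epsilon_S\to X^\epsilon_{S'}$ is $\kappa_{S'}$ on $R_S$, and on the tori it is given by
$$\tau^\epsilon_e(u,v)\longmapsto
\begin{cases}
\tau^\epsilon_e(u,v)&\text{if }e\subseteq S',\\
\kappa_{S'}\,w^\epsilon_e(u)&\text{if }e\not\subseteq S'.
\end{cases}$$
These maps form a commutative inverse system, and we put $X^\epsilon:=\lim_SX^\epsilon_S$.
\end{define}

Each $X^\epsilon_S$ is a connected finite CW complex: every torus adds to $R_S$ one circle $z_e$ and one $2$-cell. The bonding maps are retractions onto subcomplexes. So we may regard $X^\epsilon_S$ as a subspace of $X^\epsilon$, and the projection $\pr_S:X^\epsilon\to X^\epsilon_S$ as a retraction. It follows that $X^\epsilon$ is a continuum of covering dimension $2$ and of weight at most $\aleph_1$. It is not metrizable, since the circles $x_\alpha$ give uncountably many elements of $[X^\epsilon,S^1]$.

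\begin{lem}\label{l:same}
The continua $X^0$ and $X^1$ have the same strong shape.
\end{lem}

\begin{proof}
Let $\theta_S:R_S\to R_S$ be the identity on the circles $t$ and $x_\alpha$, and the loop $w^1_e$ on the circle $y_e$. The words $r_e$ contain no letter $y_{e'}$, so $\theta_S$ induces an automorphism of the free group $\pi_1R_S$. It is therefore a homotopy equivalence. Since $\theta_Sw^0_e=w^1_e$, it extends, by the identity on the tori, to a homotopy equivalence $X^0_S\to X^1_S$. The complex $X^0_S$ is a wedge of circles and tori, so both complexes are aspherical.

The induced isomorphism $\pi_1X^0_S\to\pi_1X^1_S$ fixes the generators $t$, $x_\alpha$ and $z_e$, and sends $y_e$ to $y_er_e$. If $e\not\subseteq S'$, then the bonding homomorphisms to level $S'$ kill $y_e$ and $z_e$. They also kill $r_e$, because they kill one of the two entries of this commutator. So our isomorphisms commute with the bonding homomorphisms, and Lemma~\ref{l:aspherical} applies.
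\end{proof}

The tori were attached in order to mark the loops $w_e^\epsilon$. The next lemma says that the shape of $X^0$ recognizes them.

\begin{lem}\label{l:marked}
Let $\tau:\TT^2\to X^0$ be a shape morphism which is non-zero on $\check H^2(-;\ZZ)$, and let $h_1,\dots,h_l$ be maps from $X^0$ to polyhedra. Then there are an edge $e$ and a map $d:\TT^2\to\TT^2$ of non-zero degree such that
$$\tau^*[h_i]=[h_i\,\tau^0_e\,d]\qquad\text{for }i=1,\dots,l.$$
\end{lem}

\begin{proof}
For $S\in\Lambda$ let $\tau_S:\TT^2\to X^0_S$ represent $\tau^*[\pr_S]$. By Proposition~\ref{p:continuity} we can choose $S$ so large that $\tau_S$ is non-zero on $H^2(-;\ZZ)$, and that every $h_i$ is homotopic to $h'_i\pr_S$ for some map $h'_i$ on $X^0_S$.

The group $\pi_1X^0_S$ is the free product of a free group and of copies of $\ZZ^2$, one for each edge $e\subseteq S$. In particular it is torsion free. The image of $\pi_1\TT^2$ in it is abelian. It is not cyclic, since otherwise $\tau_S$ would factor up to homotopy through a circle, $X^0_S$ being aspherical. By the Kurosh subgroup theorem, this image is conjugate into one of the factors $\ZZ^2$. Hence $\tau_S$ is homotopic to $\tau^0_ed$ for some $e$ and $d$. The degree of $d$ is not zero, because $\tau_S$ is non-zero on $H^2$. Finally,
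$$\tau^*[h_i]=[h'_i\,\tau_S]=[h'_i\pr_S\tau^0_e\,d]=[h_i\,\tau^0_e\,d].\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{t:morphisms}}

We have $X^1_\emptyset=\RR/\ZZ$ and $X^1_{\{\alpha\}}=Q$, and the bonding map between them is $q$. So the maps
$$p:=\pr_\emptyset,\qquad g_\alpha:=\pr_{\{\alpha\}},\qquad u_\alpha:=0\qquad(\alpha<\omega_1)$$
form a family on $X^1$. We call it the \emph{standard family}.

\begin{lem}\label{l:standard}
Let $e=\{\alpha<\beta\}$ be an edge. For the standard family we have:
\begin{enumerate}
\item $\tau^1_e:\TT^2\to X^1$ is non-zero on $\check H^2(-;\ZZ)$;
\item $g_\alpha\tau^1_e$ and $g_\beta\tau^1_e$ are null homotopic;
\item if $c(e)>L$, then the loop $g_{\alpha\beta}w^1_e$ is not null homotopic in $T_L$, and hence neither is the map $g_{\alpha\beta}\tau^1_e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The complex $X^1_e$ has a single $2$-cell. Compose $\pr_e$ with the collapse of the $1$-skeleton. This gives a map $X^1\to S^2$ whose composition with $\tau^1_e$ has degree $\pm1$.

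(2) These two maps factor through the loops $\kappa_{\{\alpha\}}w^1_e$ and $\kappa_{\{\beta\}}w^1_e$, which are null homotopic.

(3) The map $g_{\alpha\beta}$ is constant on the circle $y_e$. Suppose that $g_{\alpha\beta}w^1_e$ is null homotopic in $T_L$. Then so is $g_{\alpha\beta}r_e$. This means that the images of $x_\alpha$ and of $t^{c(e)}x_\beta t^{-c(e)}$ commute in $\pi_1(T_L,o)$. Their images in $F\times F$ are $(x,1)$ and $(1,t^{c(e)}xt^{-c(e)})$. Lemma~\ref{l:commuting}, with $\gamma=1$, gives $c(e)\leq L$.
\end{proof}

\begin{prop}\label{p:uncontrolled}
No shape isomorphism $\phi:X^0\to X^1$ is controlled.
\end{prop}

\begin{proof}
Suppose that $\phi$ is controlled, and take the standard family on $X^1$. We first choose a corresponding family on $X^0$.

By Proposition~\ref{p:continuity}, the class $\phi^*[g_\alpha]$ is represented by the composition of some $\pr_{S_\alpha}$ with a pointed map $X^0_{S_\alpha}\to Q$. The complex $X^0_{S_\alpha}$ is a wedge of circles and tori. So we may assume that this map is constant on every torus on which it is null homotopic. Call the composition $g'_\alpha$. If $e\not\subseteq S_\alpha$, then $\pr_{S_\alpha}\tau^0_e$ is constant. Therefore:
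\begin{itemize}
\item[$(*)$] for every $\alpha$ and every edge $e$, if $g'_\alpha\tau^0_e$ is null homotopic then it is constant.
\end{itemize}
By Lemma~\ref{l:family}(1), complete the $g'_\alpha$ to a family on $X^0$. Let $A'$ and $L$ be as in Definition~\ref{d:controlled}. By Lemma~\ref{l:unbounded} there is an edge $e=\{\alpha<\beta\}\subseteq A'$ with $c(e)>L$.

Consider the shape morphism $\tau:=\phi^{-1}\circ\tau^1_e$ from $\TT^2$ to $X^0$. It satisfies
$$\tau^*[g'_\alpha]=[g_\alpha\tau^1_e],\qquad\tau^*[g'_\beta]=[g_\beta\tau^1_e],\qquad\tau^*[g'_{\alpha\beta}]=[g_{\alpha\beta}\tau^1_e],$$
where the last equality holds in $[\TT^2,T_L]$. By Lemma~\ref{l:standard}(1), $\tau$ is non-zero on $\check H^2(-;\ZZ)$. Apply Lemma~\ref{l:marked} to $\tau$ and the three maps $g'_\alpha$, $g'_\beta$ and $g'_{\alpha\beta}:X^0\to T_L$. We obtain an edge $e'$ and a map $d$ of non-zero degree.

By Lemma~\ref{l:standard}(2), the map $g'_\alpha\tau^0_{e'}d$ is null homotopic. The image of $d$ on fundamental groups has finite index, and $F$ is torsion free. So $g'_\alpha\tau^0_{e'}$ is trivial on $\pi_1$. Since $Q$ is aspherical, this map is null homotopic, and by $(*)$ it is constant. The same holds for $g'_\beta\tau^0_{e'}$. Thus $g'_{\alpha\beta}\tau^0_{e'}$ takes values in one fiber of the covering $T\to Q\times Q$, and so it is constant as well. We conclude that
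$$[g_{\alpha\beta}\tau^1_e]=\tau^*[g'_{\alpha\beta}]=[g'_{\alpha\beta}\,\tau^0_{e'}\,d]$$
is the class of a constant map in $[\TT^2,T_L]$. This contradicts Lemma~\ref{l:standard}(3).
\end{proof}

Theorem~\ref{t:morphisms} now follows from Lemma~\ref{l:same} and Propositions~\ref{p:controlled} and~\ref{p:uncontrolled}.

\begin{proof}[Proof of Corollary~\ref{c:localization}]
A strong shape equivalence is a shape equivalence. So the shape functor factors through $\mathrm{CH}[\cW^{-1}]$, and it sends every morphism of this category to a geometric morphism. By Theorem~\ref{t:morphisms}, the spaces $X^0$ and $X^1$ are not isomorphic in $\mathrm{CH}[\cW^{-1}]$, although they are isomorphic in the strong shape category. A strong shape isomorphism between them induces a shape isomorphism, which is not geometric. Hence it does not come from $\mathrm{CH}[\cW^{-1}]$.
\end{proof}

\begin{rem}
Fullness already fails in dimension one. Let $R=\lim_SR_S$ be the Hawaiian earring with $\aleph_1$ circles. By Lemma~\ref{l:aspherical}, the maps $\theta_S$ from the proof of Lemma~\ref{l:same} define a strong shape automorphism $\theta$ of $R$. Restrict the standard family to $R\subseteq X^1$. Since $\theta_{\{\alpha\}}$ is the identity, $\theta^*[g_\alpha]=[g_\alpha]$ for all $\alpha$. Now let $e=\{\alpha<\beta\}$ be an edge with $c(e)>L$. On the circle $y_e$ the map $g_{\alpha\beta}$ is constant, while $\theta^*[g_{\alpha\beta}]$ restricts to the loop $g_{\alpha\beta}w^1_e$, which is essential in $T_L$ by Lemma~\ref{l:standard}(3). By Lemma~\ref{l:unbounded}, $\theta$ is not controlled, and so it is not geometric.
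\end{rem}

\end{document}
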